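\documentclass[aps,showkeys]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Torsion-induced fermion interactions and the cosmological term:\\
exact inequalities to all orders and in any space-time dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torsion generates a 4-fermion interaction, and quark condensation turns its chirality-mixing part into a cosmological term. This term has been estimated by vacuum saturation, with conflicting signs. We treat it without factorization. For a vector-like gauge theory with positive masses and no mixed A--V coupling, we prove that the regularized partition function is a power series with non-negative coefficients in the chirality-mixing coupling. For the Einstein--Cartan sign of this coupling, the term is therefore negative to all orders, for any number of colours and flavours and in any dimension. An A--V coupling is controlled by a Schwarz inequality. We also extend Witten's inequality to the flavour-singlet currents to which torsion couples. At first order, and under the standard spectral assumptions of QCD, this gives a lower bound on the size of the term from the pion decay constant and the Adler function.
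\end{abstract}

\maketitle

\section{Introduction}

When the space-time connection is allowed to have torsion, fermions act as its source. Eliminating the torsion leaves a contact interaction among fermion currents. In Einstein--Cartan gravity it is of axial--axial type \cite{HD}. The Holst term and non-minimal couplings add vector--vector and axial--vector (A--V) terms \cite{FMT,SSTZ}, and an analogous interaction exists in higher dimensions \cite{CLLT}.

Since quarks condense in the early universe, this interaction has been proposed as a source of the cosmological constant. Pop\l awski \cite{P1,P2} obtained a positive value proportional to $\langle\bar\psi\psi\rangle^2$. Capozziello, Cirilo-Lombardo and Dorokhov \cite{CCD} obtained a formula of the same type in a unified model based on affine geometry, in which they find neither a Holst term nor an A--V coupling. These calculations are of first order in the coupling and use the Shifman--Vainshtein--Zakharov (SVZ) vacuum saturation \cite{SVZ}. Other treatments, including recent ones, use a mean field in a chosen Fierz channel \cite{ABC,ABY}. None of them bounds the error of the approximation. Moreover, the formulas of \cite{P2} and \cite{CCD}, written in the same variables, have opposite signs.

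It is then natural to ask what can be said about this term exactly. The closest exact result is Witten's inequality \cite{Witten,CLT}: the left--right correlator of \emph{flavour non-singlet} currents has a fixed sign at each Euclidean momentum. It does not settle the question, because torsion couples to singlet currents, which have disconnected diagrams, and because a two-point function controls only the first order.

This work has two aims. The first is to remove both restrictions (Theorems 1 and 2). The second is to replace the SVZ estimate by a bound (Theorem 3). Our method combines the positivity of the vector-like measure \cite{VW} with a reflection that exchanges the two chiralities. The idea of reflecting an internal label comes from Lieb's work on the Hubbard model \cite{Lieb}, and general criteria of this kind are given in \cite{JJ}. To our knowledge, the resulting inequalities for the torsion interaction are new.

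The paper is organized as follows. In Sec.~II we write the interaction in terms of chiral currents. Sec.~III defines the regularized theory. In Sec.~IV we prove the all-orders result. Sec.~V deals with the singlet correlator and the size of the cosmological term. Sec.~VI contains the discussion.

\section{Torsion, chiral currents and the 4-fermion interaction}

Let $V^\mu=\bar\psi\gamma^\mu\psi$ and $A^\mu=\bar\psi\gamma^\mu\gamma_5\psi$, summed over colour and flavour. In signature $(+,-,-,-)$ we consider
\begin{equation}
L_4=G_A\,A_\mu A^\mu+G_V\,V_\mu V^\mu+G_{AV}\,A_\mu V^\mu ,
\label{L4}
\end{equation}
with real couplings. In Euclidean space the weight contains $\exp\int L_4$, with Hermitian matrices
\[
\gamma_\mu=\begin{pmatrix}0&\sigma_\mu^\dagger\\ \sigma_\mu&0\end{pmatrix},
\qquad
\gamma_5=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Write $\psi=(\psi_+,\psi_-)^T$ and $\bar\psi=(\bar\psi_+,\bar\psi_-)$, and define
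\[
\ell_\mu=\bar\psi_-\sigma_\mu\psi_+,\qquad r_\mu=-\bar\psi_+\sigma_\mu^\dagger\psi_- .
\]
Then $A=\ell+r$ and $V=\ell-r$. With a dot that includes the integral over space-time,
\begin{equation}
\int L_4=c_+\,\ell\cdot\ell+c_-\,r\cdot r+t\,\ell\cdot r,
\qquad
c_\pm=G_A+G_V\pm G_{AV},\qquad t=2(G_A-G_V).
\label{ct}
\end{equation}
In vacuum saturation only the chirality-mixing operator $\ell\cdot r$ has a non-zero expectation value. It is therefore the dependence on $t$ that was computed in \cite{P1,P2,CCD}. Three cases are of interest; $\kappa=8\pi G$ throughout.

\emph{The affine model.} The interaction of \cite{CCD} is $\mathcal A^2(\bar\psi\rho_\mu\psi)^2$, where $\rho_\mu$ has a vector coefficient $\mathbf a$ and an axial coefficient $\mathbf b+\mathbf c$. In our signature $t=2\mathcal A^2[(\mathbf b+\mathbf c)^2-\mathbf a^2]$, and the result of that paper reads
\begin{equation}
\langle\Lambda_f\rangle=-\tfrac89\,\kappa\,t\,\langle\bar\psi\psi\rangle^2 .
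\label{svz}
\end{equation}

\emph{Einstein--Cartan--Holst gravity.} With Barbero--Immirzi parameter $\gamma_I$ and non-minimal coupling $\alpha$, Eq.~(7) of \cite{P2} gives
\begin{equation}
G_A=\frac{3\kappa}{16}\frac{\gamma_I^2}{1+\gamma_I^2},\qquad
G_V=-\alpha^2G_A,\qquad G_{AV}=\frac{2\alpha}{\gamma_I}G_A .
\label{holst}
\end{equation}
Hence $t=2(1+\alpha^2)G_A>0$. Equation (13) of \cite{P2} is then (\ref{svz}) with a plus sign.

\emph{Einstein--Cartan gravity in $d$ dimensions.} Only the totally antisymmetric contortion $C_{abc}$ couples to a minimally coupled Dirac field, and it enters the curvature as $R=\mathring R-C_{abc}C_{abc}$. The Euclidean action thus contains $C_{abc}C_{abc}/2\kappa+\frac14C_{abc}\bar\psi\gamma_{abc}\psi$. Integration over $C$ gives the weight
\begin{equation}
\exp\Big[\frac{3\kappa}{16}\int\sum_{a<b<c}(\bar\psi\gamma_{abc}\psi)^2\Big].
\label{ddim}
\end{equation}
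For even $d$, each $\gamma_{abc}$ is anti-Hermitian and anticommutes with the chirality matrix. It therefore has the same block form as $\gamma_\mu\gamma_5$, and (\ref{ddim}) is of the form (\ref{ct}) with
\begin{equation}
c_+=c_-=3\kappa/16,\qquad t=3\kappa/8 .
\label{EC}
\end{equation}
For odd $d$ the same holds for the parity-symmetric doubled spinor, built from the Clifford algebra in $d+1$ dimensions.

\section{Regularized Dirac operator and effective action}

Let $U$ denote the bosonic fields, with a positive measure $d\mu(U)$. We assume the following for each $U$.

\begin{enumerate}
\item[(H1)] The fermions take values in a finite-dimensional Hilbert space $H_+\oplus H_-$. The two dimensions may differ, so a non-zero index is allowed.
\item[(H2)] The Dirac operator and the mass matrix are
\[
D=\begin{pmatrix}0&-W^\dagger\\ W&0\end{pmatrix},\qquad
\mathsf m=\begin{pmatrix}m_+&0\\0&m_-\end{pmatrix}>0 .
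\]
\item[(H3)] The currents are $\ell_j=\bar\psi_-Y_j\psi_+$ and $r_j=-\bar\psi_+Y_j^\dagger\psi_-$, for finitely many maps $Y_j:H_+\to H_-$ that do not all vanish. The dot in (\ref{ct}) is the sum over $j$.
\end{enumerate}
In the volume $\mathcal V$ we define
\begin{equation}
Z(c_+,c_-,t)=\int d\mu\int d\bar\psi\,d\psi\;
e^{-\bar\psi(D+\mathsf m)\psi+c_+\ell\cdot\ell+c_-r\cdot r+t\,\ell\cdot r},
\qquad
\rho=-\frac{\ln|Z|}{\mathcal V}.
\label{Z}
\end{equation}
The integrals are assumed to converge, which is automatic on a finite lattice with a compact gauge group. In flat space, as $\mathcal V\to\infty$, $\rho$ is the vacuum energy density and $\kappa\rho$ is the cosmological term. At finite temperature $\rho$ is the free energy density. The chirality-mixing contribution is
\begin{equation}
\rho_{LR}=\rho(c_+,c_-,t)-\rho(c_+,c_-,0).
\label{rhoLR}
\end{equation}
The hypotheses hold in the following settings.

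\emph{Mode cutoff.} On a compact spin manifold, keep the eigenmodes of the Dirac operator below a cutoff. They span a space invariant under chirality. The projected vertices $Y(x)$ lie in a finite-dimensional real vector space, $Y(x)=\sum_k y_k(x)B_k$. The real matrix $\int y_ky_l$ is positive semidefinite, and diagonalizing it gives (H3). Curved backgrounds and compact extra dimensions are thus included.

\emph{Overlap fermions} \cite{Neuberger,Luscher}. Here $D_{\rm ov}=(1+\mathcal U)/a$, where $a$ is the lattice spacing, $\mathcal U$ is unitary and $\gamma_5\mathcal U\gamma_5=\mathcal U^\dagger$. In the mass term and in the currents, $\psi$ is replaced by $\Sigma\psi$ with $\Sigma=(1-\mathcal U)/2$. For a source matrix $J$ coupled to the currents, the fermion matrix $D_{\rm ov}+(\mathsf m+J)\Sigma$ acts as $2/a$ on $\ker\Sigma$. Its determinant is therefore
\[
(2/a)^{\dim\ker\Sigma}\,\det\Sigma'\,\det(D+\mathsf m+J'),\qquad
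D=\frac2a\,\frac{1+\mathcal U'}{1-\mathcal U'},
\]
where a prime denotes compression to the $\gamma_5$-invariant space $(\ker\Sigma)^\perp$. The operator $D$ is anti-Hermitian and anticommutes with $\gamma_5$. The eigenvalues of $\Sigma'$ equal $1$ or occur in conjugate pairs, so $\det\Sigma'>0$. Absorbing the first two factors in $d\mu$ gives (H1)--(H3).

\emph{Propagating torsion.} Suppose the currents are joined by a real symmetric positive kernel $\mathcal P$. The replacement $Y\to\mathcal P^{1/2}Y$ restores (H3).

\section{Fermionic structure and the cosmological term to all orders}

\textbf{Theorem 1.} \textit{Under (H1)--(H3), for real $c_\pm$ and $t$,}
\begin{equation}
Z(c_+,c_-,t)=\sum_{n\ge0}t^nK_n(c_+,c_-),\qquad
K_n(c,c)\ge0,\qquad
|K_n(c_+,c_-)|^2\le K_n(c_+,c_+)K_n(c_-,c_-),
\label{series}
\end{equation}
\textit{with $K_0(c,c)>0$ and $K_1(c,c)>0$. Consequently:}

\textit{(i) If $G_{AV}=0$, then for $t>0$ the vacuum energy $\rho(c,c,t)$ is strictly decreasing in $t$ and concave in $\ln t$. In particular, $\rho_{LR}<0$ for every $c$ and every $t>0$.}

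\textit{(ii) For all real couplings,}
\begin{equation}
\rho(c_+,c_-,t)\ \ge\ \tfrac12\big[\rho(c_+,c_+,|t|)+\rho(c_-,c_-,|t|)\big].
\label{schwarz}
\end{equation}
\textit{This remains true if a $\theta$-term is included on the left-hand side only.}

\medskip
\emph{Proof.} Fix $U$. For complex sources $z=(z_j)$ put
\[
X_z=W-\sum_jz_jY_j,\qquad \widetilde X_z=m_-^{-1/2}X_z\,m_+^{-1/2}.
\]
With independent sources $z$ and $w$ for the two chiralities, the Gaussian integral is
\begin{equation}
\int d\bar\psi\,d\psi\;e^{-\bar\psi(D+\mathsf m)\psi+z\cdot\ell+\bar w\cdot r}
=\det\begin{pmatrix}m_+&-X_w^\dagger\\ X_z&m_-\end{pmatrix}
=\det\mathsf m\;\det\big(1+\widetilde X_w^\dagger\widetilde X_z\big).
\label{gauss}
\end{equation}
Expand the last determinant in principal minors and apply the Cauchy--Binet formula to each one:
\[
\det\big(1+\widetilde X_w^\dagger\widetilde X_z\big)
=\sum_{|I|=|J|}\overline{\det(\widetilde X_w)_{IJ}}\;\det(\widetilde X_z)_{IJ}.
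\]
Here $I$ and $J$ are sets of rows and columns, and the empty minor equals $1$. Let $\Phi(z)$ be the vector with components $(\det\mathsf m)^{1/2}\det(\widetilde X_z)_{IJ}$. It is a polynomial in $z$, and (\ref{gauss}) equals the Hermitian product $(\Phi(w),\Phi(z))$.

The currents are even Grassmann elements, so they commute and can be generated by differentiation. The fermion integral in (\ref{Z}) is therefore
\[
\exp\big(c_+\partial_z\cdot\partial_z+c_-\partial_{\bar w}\cdot\partial_{\bar w}
+t\,\partial_z\cdot\partial_{\bar w}\big)\,(\Phi(w),\Phi(z))\Big|_{z=w=0},
\]
where all series terminate. Define
\[
v_{j_1\dots j_n}(c)=\partial_{z_{j_1}}\cdots\partial_{z_{j_n}}\,
e^{c\,\partial_z\cdot\partial_z}\Phi(z)\big|_{z=0}.
\]
Since $c_-$ is real, expanding in $t$ gives
\begin{equation}
K_n(c_+,c_-)=\frac1{n!}\int d\mu\sum_{j_1,\dots,j_n}
\big(v_{j_1\dots j_n}(c_-),\,v_{j_1\dots j_n}(c_+)\big).
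\label{gram}
\end{equation}
This is a scalar product of a vector depending on $c_-$ with the same vector evaluated at $c_+$. Both inequalities in (\ref{series}) follow.

The minors of size $0$ and $1$ have degree at most one in $z$, so $e^{c\,\partial_z\cdot\partial_z}$ leaves them unchanged. Keeping only these components gives
\[
K_0(c,c)\ge\int d\mu\,\det\mathsf m>0,\qquad
K_1(c,c)\ge\int d\mu\,\det\mathsf m\sum_j\tr\big(m_+^{-1}Y_j^\dagger m_-^{-1}Y_j\big)>0 .
\]

For (i), the numbers $t^nK_n(c,c)/Z$ form a probability distribution on $n$. The first derivative of $\ln Z$ with respect to $\ln t$ is its mean, which is positive. The second derivative is its variance, which is non-negative.

For (ii), the Schwarz inequality gives
\[
|Z(c_+,c_-,t)|\le\sum_n|t|^n\sqrt{K_n(c_+,c_+)K_n(c_-,c_-)}
\le\sqrt{Z(c_+,c_+,|t|)\,Z(c_-,c_-,|t|)} .
\]
A $\theta$-term inserts a phase into the integrand of (\ref{gram}), which does not affect this estimate. $\square$

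\medskip
No expansion in the gauge coupling, in the torsion coupling or in $1/N_c$ has been made. The non-strict form of each inequality survives the infinite-volume and chiral limits, whenever these exist.

By (\ref{EC}), part (i) applies to Einstein--Cartan gravity in every dimension. It also applies to (\ref{holst}) with $\alpha=0$ or $\gamma_I=\infty$, and to the affine model without A--V term when $(\mathbf b+\mathbf c)^2>\mathbf a^2$.

Part (ii) compares \emph{total} vacuum energies. An A--V coupling cannot bring the vacuum energy below the mean of two parity-symmetric theories. Also, exchanging $G_A$ and $G_V$ reverses $t$ and preserves $c_\pm$. Hence, for $G_{AV}=0$, the theory with $G_A>G_V$ never has a higher vacuum energy than the theory with the two couplings exchanged.

\section{Quark condensation and the size of the cosmological term}

\subsection{The singlet correlator}

From now on, $D$ and the $Y_j$ are flavour independent, and the flavour $q$ has mass $m_q>0$. For a complex test vector $f$, put $Y_f=\sum_jf_jY_j$, $\ell[f]=\sum_jf_j\ell_j$ and $r[f]=\sum_j\bar f_jr_j$. The non-singlet currents are $\ell^{ud}[f]=\bar u_-Y_fd_+$ and $r^{du}[f]=-\bar d_+Y_f^\dagger u_-$.

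\medskip
\textbf{Theorem 2.} \textit{Let $G_{AV}=0$ and $G_A\ge0\ge G_V$. This includes Einstein--Cartan gravity and the gauge theory without torsion. If $N_f\ge2$ flavours, among them $u$ and $d$, have the same mass, then for every $f$}
\begin{equation}
\big\langle\ell[f]\,r[f]\big\rangle\ \ge\ N_f\,\big\langle\ell^{ud}[f]\,r^{du}[f]\big\rangle\ \ge\ 0 .
\label{singlet}
\end{equation}

\emph{Proof.} Let $\xi_j$ and $\eta_j$ be independent real standard Gaussian variables, and set
\[
z_j=\sqrt{2G_A}\,\xi_j+i\sqrt{-2G_V}\,\eta_j .
\]
The average of $e^{z\cdot\ell+\bar z\cdot r}$ is $e^{G_AA\cdot A+G_VV\cdot V}$. By (\ref{gauss}) with $w=z$, the fermion integral at fixed $U$ and $z$ is
\[
\Delta=\prod_q m_q^{\,n_--n_+}\det(m_q^2+X^\dagger X)>0,
\]
where $X=X_z$ acts on a single flavour and $n_\pm$ are the dimensions per flavour. Let $\mathbb E$ be the normalized average over $U,\xi,\eta$ with this positive weight.

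Shift $z\to z+sf$. Since $\Delta$ is real,
\[
\big\langle\ell[f]\,r[f]\big\rangle
=\mathbb E\,\frac{\partial_s\partial_{\bar s}\Delta}{\Delta}
=\mathbb E\,\big|\partial_s\ln\Delta\big|^2+\mathbb E\,\partial_s\partial_{\bar s}\ln\Delta
\qquad\text{at } s=0 .
\]
Introduce the positive operators
\[
E_+^q=m_q(m_q^2+X^\dagger X)^{-1},\qquad E_-^q=m_q(m_q^2+XX^\dagger)^{-1}.
\]
We have $\partial_s\ln\Delta=-\sum_q\tr[(m_q^2+X^\dagger X)^{-1}X^\dagger Y_f]$. Differentiating again, and using
$1-X(m_q^2+X^\dagger X)^{-1}X^\dagger=m_qE_-^q$, gives
\begin{equation}
\big\langle\ell[f]\,r[f]\big\rangle
=\mathbb E\,\big|\partial_s\ln\Delta\big|^2
+\sum_q\mathbb E\,\tr\big(E_+^qY_f^\dagger E_-^qY_f\big).
\label{exact}
\end{equation}
Each trace is the squared Hilbert--Schmidt norm of $(E_-^q)^{1/2}Y_f(E_+^q)^{1/2}$, so every term is non-negative. Finally, $E_\pm^q$ are the diagonal blocks of the quark propagator. The single Wick contraction of $\langle\ell^{ud}[f]\,r^{du}[f]\rangle$ is thus the $q=u$ term of the sum. Keeping the $N_f$ degenerate terms proves (\ref{singlet}). $\square$

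\medskip
Without torsion, the second inequality in (\ref{singlet}) is Witten's \cite{Witten}. The first shows that the disconnected diagrams have the same sign as the connected ones.

On a periodic four-dimensional lattice define
\[
\mathcal F_{\mu\nu}(p)=4a^4\sum_xe^{ipx}\big\langle\ell_\mu^{ud}(x)\,r_\nu^{du}(0)\big\rangle .
\]
Taking plane waves for $f$ shows that this matrix is positive semidefinite. Summing (\ref{singlet}) over a basis of plane waves gives
\begin{equation}
-\frac{\partial\rho}{\partial t}=\frac{\langle\ell\cdot r\rangle}{\mathcal V}
\ \ge\ \frac{N_f}{4\mathcal V}\sum_p\mathcal F_{\mu\mu}(p).
\label{slope}
\end{equation}
All momenta contribute with the same sign, so short distances cannot cancel the hadronic contribution. The operator $\ell^{ud}r^{du}$ contains no singlet of $SU(N_f)\times SU(N_f)$. In the chiral limit, the right-hand side of (\ref{slope}) is therefore zero in a chirally symmetric phase. It is the part that appears at the quark-gluon/hadron transition.

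The SVZ approximation amounts to dropping the first term of (\ref{exact}) and replacing $E_\pm(x,x)$ by $-\langle\bar qq\rangle/4N_c$. At first order this gives $\rho_{LR}\approx-tN_f\langle\bar qq\rangle^2/2N_c$, which has the form and the sign of (\ref{svz}). The coefficient differs because the factor $16/9$ used in \cite{P1,P2,CCD} belongs to colour-octet currents.

\subsection{A lower bound from the pion and the Adler function}

At first order, for arbitrary $G_A$, $G_V$ and $G_{AV}$,
\begin{equation}
\rho_{LR}=-t\,\langle\ell\cdot r\rangle_0/\mathcal V ,
\label{first}
\end{equation}
where the expectation value is taken in QCD without torsion.

We now make the standard assumption that QCD has a continuum limit with spontaneously broken chiral symmetry. Precisely, take $\mathcal V\to\infty$ at zero temperature, then $m\to0$ for $N_f\ge2$ flavours, then $a\to0$. We assume that for $p\ne0$ the correlator converges to its spectral representation (see, e.g., \cite{KdR}):
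\begin{equation}
\mathcal F_{\mu\nu}(p)\to\Big(\delta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\Big)F(p^2),\qquad
\frac{F(Q^2)}{Q^2}=\frac{f_\pi^2}{Q^2}+\Pi_A(Q^2)-\Pi_V(Q^2).
\label{KL}
\end{equation}
The normalization is that in which the physical $f_\pi$ is $130$ MeV, and $\Pi_A$ excludes the pion pole. The Adler functions are
\[
\mathcal D_{V,A}(Q^2)=-Q^2\frac{d\Pi_{V,A}}{dQ^2}
=Q^2\int ds\,\frac{\varrho_{V,A}(s)}{(s+Q^2)^2},\qquad \varrho_{V,A}\ge0 .
\]
For free quarks with three colours, $\mathcal D_V=1/4\pi^2$.

\medskip
\textbf{Theorem 3.} \textit{Assume (\ref{KL}), and let $B>0$ satisfy $\mathcal D_V(Q^2)\le B$ for $0<Q^2\le Q_0^2\equiv f_\pi^2/B$. Then, in this range,}
\begin{equation}
F(Q^2)\ \ge\ f_\pi^2\,(1-u+u\ln u),\qquad u=Q^2/Q_0^2 ,
\label{point}
\end{equation}
\textit{and, in the limits stated above,}
\begin{equation}
\liminf\frac{\langle\ell\cdot r\rangle_0}{\mathcal V}\ \ge\ \frac{N_f\,f_\pi^6}{384\,\pi^2B^2}.
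\label{bound}
\end{equation}

\emph{Proof.} Put $x=Q^2$. Since $\mathcal D_A\ge0$, for $x\le Q_0^2$,
\[
\frac{d}{dx}\frac{F(x)}{x}=-\frac{f_\pi^2}{x^2}+\frac{\mathcal D_V-\mathcal D_A}{x}
\le-\frac{f_\pi^2}{x^2}+\frac Bx .
\]
Integrate from $x$ to $Q_0^2$ and use $F(Q_0^2)\ge0$, which follows from Theorem 2. The result is
\[
\frac{F(x)}{x}\ge f_\pi^2\Big(\frac1x-\frac1{Q_0^2}\Big)-B\ln\frac{Q_0^2}{x},
\]
which is (\ref{point}). The sum in (\ref{slope}) is the integral of a non-negative step function of $p$. We may therefore restrict it to $p^2\le Q_0^2$ and apply Fatou's lemma:
\[
\liminf\frac{\langle\ell\cdot r\rangle_0}{\mathcal V}
\ge\frac{N_f}{4}\,\frac{3}{16\pi^2}\int_0^{Q_0^2}dx\,xF(x)
\ge\frac{3N_ff_\pi^2Q_0^4}{64\pi^2}\int_0^1du\,u\,(1-u+u\ln u).
\]
The last integral is $\frac12-\frac13-\frac19=\frac1{18}$, which gives (\ref{bound}). $\square$

\medskip
The full contact term depends on the cutoff. The bound does not, since it uses only momenta below $Q_0$. For Einstein--Cartan gravity, (\ref{EC}), (\ref{first}) and (\ref{bound}) give, at first order,
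\begin{equation}
\rho_{LR}\ \le\ -\frac{N_f\,\kappa\,f_\pi^6}{1024\,\pi^2B^2}.
\label{ECbound}
\end{equation}

As an illustration, take $N_f=2$ and $f_\pi=0.12$ GeV for the chiral limit. Take also $B=1/2\pi^2$, twice the free value, which lies above the Adler function extracted from $\tau$ decays \cite{PPR}. These inputs are phenomenological and are not part of the theorem. They give $Q_0^2\approx0.28$ GeV$^2$, and the right-hand side of (\ref{bound}) is $6\times10^{-7}$ GeV$^6$. With $\kappa=1.7\times10^{-37}$ GeV$^{-2}$,
\[
\rho_{LR}\lesssim-4\times10^{-44}\ {\rm GeV}^4\approx-(14\ {\rm meV})^4 .
\]
The observed value is about $+(2.3\ {\rm meV})^4$. The Einstein--Cartan term has the opposite sign and is more than $10^3$ times larger in magnitude.

The argument also covers propagating torsion. A ghost-free axial field of mass $M$ and coupling $g$ gives $t=-g^2/M^2$, with the kernel
\[
\mathcal P_{\mu\nu}(p)=\frac{M^2\delta_{\mu\nu}+p_\mu p_\nu}{M^2+p^2}\ \ge\ \frac{M^2}{M^2+p^2}\,\delta_{\mu\nu}.
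\]
In (\ref{slope}), $\mathcal F_{\mu\mu}$ is replaced by $\tr(\mathcal P\mathcal F)$. At first order the term is now positive:
\[
\rho_{LR}\ \ge\ \frac{g^2}{M^2+Q_0^2}\,\frac{N_f\,f_\pi^6}{384\,\pi^2B^2}.
\]
With the inputs above, keeping it below the observed value requires $\sqrt{M^2+Q_0^2}/|g|\gtrsim10^{20}$ GeV.

\section{Discussion and conclusions}

The condensate formula of \cite{CCD} is a first-order, factorized estimate in four dimensions. Theorem 1 shows that its sign is exact for $t>0$ and $G_{AV}=0$. This holds to all orders, for every vector-like gauge theory with positive masses, on curved backgrounds and at any temperature. Theorem 2 fixes the sign at first order for all couplings, and Theorem 3 bounds the magnitude.

The positive sign found in \cite{P1,P2} is excluded at the order at which it was computed, for every choice of $\gamma_I\ne0$ and $\alpha$. The origin of the difference is as follows. Those papers use the field equation to write $T_{\mu\nu}=T^{\rm kin}_{\mu\nu}+g_{\mu\nu}L_4$, and take $\langle L_4\rangle$ as the vacuum energy. But the same equation gives the trace $g^{\mu\nu}T^{\rm kin}_{\mu\nu}=m\bar\psi\psi-2L_4$, so the kinetic part changes at the same order. Differentiating $\ln Z$ accounts for all such changes and gives $-\langle L_4\rangle$.

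Concerning parity, the A--V coupling multiplies $\ell\cdot\ell-r\cdot r$. It does not contribute at first order in a parity-invariant vacuum, and at higher orders it obeys (\ref{schwarz}). We have not proved the all-orders sign of $\rho_{LR}$ when $G_{AV}\ne0$ or $t<0$.

Concerning dimensionality, the values (\ref{EC}) do not depend on $d$. For Einstein--Cartan gravity with bulk Dirac fermions, and with chirality understood in the $d$-dimensional sense, no number of extra dimensions and no compact geometry can make $\rho_{LR}$ positive.

Our results on $\rho_{LR}$ do not determine the total cosmological constant. The latter also contains the bare term, the QCD vacuum energy and the contribution of $\ell\cdot\ell+r\cdot r$, which vacuum saturation sets to zero. No sign theorem for this last contribution follows from (H1)--(H3). To see this, take free overlap quarks. The relevant block of the propagator is $\sigma_\nu^\dagger h_\nu(x)$, with $h$ real and odd in $x$, and
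\[
\langle\ell_\mu(x)\ell_\mu(0)\rangle=-4N_cN_f\,h_\nu(x)h_\nu(x).
\]
This function vanishes at $x=0$ but not identically. Its Fourier transform is real and has zero mean, so it takes both signs, and positive kernels $\mathcal P$ can produce either one. This contribution is present without any condensate and renormalizes the bare term.

The contribution attributed to quark condensation is $\rho_{LR}$. In Einstein--Cartan gravity it is negative, and it cannot by itself be the observed dark energy.

\end{document}
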